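# On the Monodromy Conjecture for Brill–Noether Loci of Curves of Any Gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the motivic monodromy conjecture for every Brill–Noether locus $W^r_d(C)$ of a general $k$-gonal curve $C$ of genus $g$. When $r\ge1$ and $g-d+r\ge2$, we prove the strong form: every pole is a root of the Bernstein–Sato polynomial. Both results hold for the cohomology jump loci of any versal family of vector bundles on $\mathbb P^1$. The proofs use a local model by matrices of bounded displacement rank, periods over compact orbits, and Kronecker's classification of pencils.

**Contents.** 1. Introduction. 2. Poles, roots and eigenvalues. 3. Results about bundles on the projective line. 4. Proof of Theorem B. 5. Proofs of Theorem C and Theorem A.

## 1. Introduction

The motivic zeta function of an ideal records the orders to which arcs meet it. The monodromy conjecture of Igusa, Denef and Loeser [DL] predicts that each pole $s_0$ gives a monodromy eigenvalue $e^{2\pi is_0}$. The strong form predicts that $s_0$ is a root of the Bernstein–Sato polynomial. The strong form is known for plane curves [Lo], for hyperplane arrangements [DY, W], and for certain special poles of arbitrary functions [BSZ, E].

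For minors of a generic matrix, Docampo [Do] computed the zeta function, and the strong form for maximal minors was proved in [LRWW]. Chen and Zuo [CZ1] proved the eigenvalue form for minors of all sizes. They deduced it for the Brill–Noether loci of a general curve, which are locally generic determinantal because the Petri map is injective.

On curves of small gonality the Petri map has a kernel. The loci $W^r_d(C)$ can then be reducible, with components of different dimensions [CJ, La], so this reduction is unavailable. In gonality two the local models are Hankel matrices, whose invariants are studied in [Dn, Li]. We treat every gonality. A *general $k$-gonal curve* will mean the source of a general degree $k$ cover of $\mathbb P^1$.

**Theorem A.** *Let $C$ be a general $k$-gonal curve of genus $g$, and let $W^r_d(C)\subsetneq\operatorname{Pic}^d(C)$. The monodromy conjecture holds for $W^r_d(C)$, globally and at every point. If $r\ge1$ and $g-d+r\ge2$, so does the strong monodromy conjecture.*

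The proof pushes line bundles forward to $\mathbb P^1$. For $E=\bigoplus_{i=1}^k\mathcal O(a_i-1)$, call $(a_1,\dots,a_k)$ the *type* of $E$, and set
$$m=h^0(E),\quad n=h^1(E),\quad p=h^0(E(-1)),\quad q=h^1(E(1)),\quad c=\#\{i: a_i=0\}.$$
Let $S$ be a smooth variety. A bundle $\mathcal E$ on $\mathbb P^1\times S$ is *versal* if $T_yS\to H^1(\mathcal End\,\mathcal E_y)$ is onto for every $y$. Put $\chi=\chi(\mathcal E_y)$. For $r\ge\max(0,\chi)$, the Fitting ideal $I_r=\operatorname{Fitt}_{r-\chi}(R^1\pi_*\mathcal E)$ defines the locus $h^0>r$. We write $E'\le E$ if $E'$ is a generization of $E$.

**Theorem B.** *Let $\mathcal E$ be versal, $r>\max(0,\chi)$ and $y\in S$. Consider the numbers*
$$-\frac{mn-pq+cp}{m-r}\tag{1}$$
*attached to the bundles $E'\le\mathcal E_y$ with $m>r$ and $c(p-q)=0$. Every pole of the motivic zeta function of $I_r$ at $y$ is one of these numbers, and each of them is a root of $b_{I_r,y}(s)$.*

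The remaining value of $r$ corresponds to maximal minors. It includes the theta divisor and the loci $W^0_d(C)$.

**Theorem C.** *Let $\mathcal E$ be versal and $r=\max(0,\chi)$. If a pole of the motivic zeta function of $I_r$ at $y$ has denominator $Q$, then every $Q$-th root of unity is a monodromy eigenvalue of $I_r$ at points arbitrarily close to $y$.*

Generic determinantal varieties correspond to the types $(1,\dots,1,-1,\dots,-1)$. We do not prove the strong form in the setting of Theorem C, and we do not compare orders of poles with multiplicities of roots.

Section 2 fixes the definitions and gives a criterion for roots. Section 3 constructs the local model. Section 4 proves Theorem B, and Section 5 proves Theorems C and A. We work over $\mathbb C$.

## 2. Poles, roots and eigenvalues

### 2.1. Motivic zeta functions

Let $\widehat{\mathcal M}$ be Kontsevich's completion of $K_0(\mathrm{Var}_{\mathbb C})[\mathbb L^{-1}]$. For a nonzero ideal $I$ on $S$ and a point $y$, put
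$$Z_y(T)=\sum_{j\ge0}\big[\{\gamma\in J_j(S):\gamma(0)=y,\ \operatorname{ord}_\gamma I=j\}\big]\,\mathbb L^{-j\dim S}\,T^j .$$
This is the integral of $T^{\operatorname{ord}I}$ over the arcs centred at $y$, normalized so that these arcs have volume $1$. When $y$ moves in a family parametrized by a variety $W$, we write $\int_WZ_y$ for the series formed from the classes of the total spaces. The global zeta function is $\int_SZ_y$.

For $\Sigma\subset\mathbb Q$, let $R_\Sigma\subset\widehat{\mathcal M}[[T]]$ be the ring generated by $\widehat{\mathcal M}[T]$ and all $(1-\mathbb L^{-\nu}T^N)^{-1}$ with $\nu\in\mathbb Z$, $N\ge1$ and $-\nu/N\in\Sigma$. Two such denominators with different ratios generate the unit ideal, because $\mathbb L^j-1$ is invertible for $j\neq0$. Hence
$$R_\Sigma\cap R_{\Sigma'}=R_{\Sigma\cap\Sigma'}.\tag{2}$$
By rationality [DL], there is therefore a smallest finite $\Sigma$ with $Z_y\in R_\Sigma$. Its elements are the *poles*. They include the poles of the topological zeta function.

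### 2.2. The monodromy conjecture

Let $b_{I,y}(s)$ be the local Bernstein–Sato polynomial of [BMS]. The exponentials of its roots are eigenvalues of the Verdier monodromy near $y$ [BMS, Corollary 2.8].

**Conjecture 2.1.** *If $s_0$ is a pole of $Z_y$, then $e^{2\pi is_0}$ is an eigenvalue of the Verdier monodromy at points arbitrarily close to $y$. In the strong form, $b_{I,y}(s_0)=0$.*

We use the following result of Van Proeyen and Veys [VV, Remark 3.1 and Theorem 3.2]. Let $\phi$ be the map from a log resolution of $I$ to the blow-up of $I$, and let $\sum N_iD_i$ be the divisor of $I$. For a point $e$ of the exceptional divisor of the blow-up, the zeros and poles of
$$\prod_i(1-u^{N_i})^{-\chi(D_i^\circ\cap\phi^{-1}(e))}\tag{3}$$
are monodromy eigenvalues. There are two consequences.

- If the blow-up is smooth at $e$, then (3) is A'Campo's formula for a local generator of $I$.
- If $\phi$ is generically finite on $D_i$, then all $N_i$-th roots of unity are eigenvalues. Indeed, $\phi^{-1}(e)$ is finite for general $e\in\phi(D_i)$, so nothing cancels in (3). In particular, $1$ is always an eigenvalue.

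### 2.3. A criterion for roots

The first half of the next proof is the argument of [CZ2, §3], with weights. Detecting roots by periods goes back to Malgrange and to Loeser [Lo].

**Lemma 2.2.** *Give $x_1,\dots,x_N$ positive weights $w_i$, with sum $|w|$. Let $I=(f_1,\dots,f_l)$, where the $f_j$ are weighted homogeneous of the same degree $D>0$. Suppose that a general fibre of $f$, over its image, contains a compact cycle on which the relative volume form has nonzero integral. Then $b_{I,0}(-|w|/D)=0$.*

*Proof.* Let $\mathcal B=\mathbb C[x,\partial_t]\delta$ be the graph module, where
$$t_j\delta=f_j\delta,\qquad \partial_{x_i}\delta=-\sum_j(\partial_{x_i}f_j)\,\partial_{t_j}\delta,\qquad s=-\sum_j\partial_{t_j}t_j .$$
By the definition of $b=b_{I,0}$, there is a polynomial $h(x)$ with $h(0)\ne0$ such that $h\,b(s)\delta$ is a linear combination of elements $\partial_x^\beta x^\alpha t^\gamma\partial_t^\mu\delta$ with $|\gamma|>|\mu|$.

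Grade $\mathcal B$ by $\deg t_j=D$ and $\deg\delta=0$. The elements above with $\beta=0$ have positive degree. Taking the degree zero part gives $b(s)\delta\in\mathcal B':=\sum_i\partial_{x_i}\mathcal B$. Euler's identity gives $\sum_i w_i\partial_{x_i}x_i\delta=(|w|+Ds)\delta$. Therefore $b(-|w|/D)\,\delta\in\mathcal B'$, and it suffices to show that $\delta\notin\mathcal B'$.

Number the generators so that $f_1,\dots,f_v$ are local coordinates on the image at a general point, where they take the value $\tau$. Let $\Gamma$ be the Leray tube over the given cycle. Define
$$\Phi(u\,\partial_t^\mu\delta)=\partial_\tau^\mu\int_\Gamma\frac{u\,dx}{\prod_{j\le v}(f_j-\tau_j)}$$
if $\mu_j=0$ for all $j>v$, and as $0$ otherwise. Stokes' theorem shows that $\Phi$ kills $\mathcal B'$. The residue formula shows that $\Phi(\delta)\ne0$. ∎

## 3. Results about bundles on the projective line

Order the entries of a type decreasingly. Then $E'\le E$ exactly when every partial sum of the type of $E'$ is at most that of $E$, with equal totals. In a versal family, these are the bundles occurring arbitrarily close to $E$ [EH, Chapter 14]. The general member is *balanced*: its entries differ by at most $1$. It therefore has $h^0=\max(0,\chi)$.

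**Lemma 3.1.** *In a versal family, the local zeta function, the local Bernstein–Sato polynomial and the functions (3) over $y$ depend only on $E=\mathcal E_y$. Writing $Z_E$ for the first, we have $\int_WZ_y=\sum_E[W^E]Z_E$, where $W^E\sub W$ is the part where the bundle is $E$.*

*Proof.* Versality means that the map from $S$ to the stack of bundles is smooth. So the Isom scheme of two versal families is smooth over both bases. Fitting ideals commute with base change, and the three invariants are unchanged by smooth pullback.

Bundles on $\mathbb P^1$ split over every field, so this comparison also holds over the function field of any subvariety of $W$. Noetherian induction gives the formula. ∎

Write $E=E^+\oplus\mathcal O(-1)^c\oplus E^-$ according to the signs of the $a_i$. Let $z$ be the coordinate on $\mathbb P^1$.

- Let $\Omega^+$ be the space of pairs $P=(P_0,P_1)$ such that $zP_0-P_1:\mathcal O(-1)^p\to\mathcal O^m$ is injective on every fibre. Call the cokernel $\mathcal E^+$.
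- Let $\Omega^-$ be the space of pairs $\Pi=(\Pi_0,\Pi_1)$ such that $z\Pi_0-\Pi_1:\mathcal O(-2)^n\to\mathcal O(-1)^q$ is surjective. Call the kernel $\mathcal E^-$.

These are the canonical resolutions of $E^\pm$ and of their deformations, so both families are versal. The $P_i$ are the multiplications $H^0(\mathcal E^+(-1))\to H^0(\mathcal E^+)$ by $1$ and $z$. The $\Pi_i$ are the same multiplications $H^1(\mathcal E^-)\to H^1(\mathcal E^-(1))$.

Let $A$, $U$, $V$ be matrices of sizes $n\times m$, $c\times p$, $q\times c$. Put
$$\nabla A=\Pi_0AP_1-\Pi_1AP_0,\qquad \Psi=\nabla A-VU,\qquad X=\{(P,\Pi,A,U,V):\Psi=0\}.$$
The equation $\nabla A=0$ describes block Hankel matrices. On $X$, the matrix $A$ has displacement rank at most $c$, in the terminology of [KKM].

**Proposition 3.2.** *The map $\Psi$ is smooth. Locally over $\Omega^+\times\Omega^-$, the following hold.*

1. *$X$ has fibre coordinates $(\xi,U,V)$ with $\xi\in\mathbb C^{mn-pq}$, and $A$ is a linear function of $(\xi,VU)$.*
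2. *$X$ carries a versal family whose cohomology complex is $A$. Thus $I_r$ is generated by the minors of $A$ of size $m-r$. The type at a point is invariant under changes of bases.*
3. *At $A=U=V=0$ the bundle is $\mathcal E^+\oplus\mathcal O(-1)^c\oplus\mathcal E^-$. At every other point of the fibre it is a strict generization of this sum.*

*Proof.* Apply $\operatorname{Hom}(-,\mathcal E^-)$ to the resolution of $\mathcal E^+$. Since $H^0(\mathcal E^-(1))=0$, we obtain the exact sequence
$$0\to\operatorname{Ext}^1(\mathcal E^+,\mathcal E^-)\to M_{n\times m}\xrightarrow{\ \nabla\ }M_{q\times p}\to0 .\tag{4}$$
In particular, $\Psi$ is smooth. Serre duality identifies the spaces of $U$ and of $V$ with $\operatorname{Ext}^1(\mathcal E^+,\mathcal O(-1)^c)$ and $\operatorname{Ext}^1(\mathcal O(-1)^c,\mathcal E^-)$.

Over an affine open subset of the base, choose Čech representatives of these classes and of $\xi\in\operatorname{Ext}^1(\mathcal E^+,\mathcal E^-)$, linearly and $\mathrm{GL}_c$-equivariantly. Reglue the direct sum over the two standard charts of $\mathbb P^1$ by $1+U+V+\xi$.

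Let $[h]_-$ denote the part of negative degree of a Laurent polynomial $h$. Eliminating the acyclic pieces of the Čech complex leaves the map $H^0(\mathcal E^+)\to H^1(\mathcal E^-)$ given by
$$Aw=\xi w-V[Uw]_- .$$
Since $z[h]_--[zh]_-$ is the coefficient of $z^{-1}$ in $h$, we get $\nabla A=VU$. By (4), the map $(\xi,U,V)\mapsto(A,U,V)$ is an isomorphism onto $X$. This proves (1).

Every filtered bundle with these three graded pieces arises in this way. The matrices $A,U,V$ are connecting maps of the filtration, so they determine the bundle, independently of all choices.

At $A=U=V=0$, the five blocks of $H^1(\mathcal End)$ are hit by $P,\Pi,\xi,U,V$ respectively. So the family is versal there. Rescaling the graded pieces moves any point of the fibre arbitrarily close to the origin. This gives versality everywhere, and shows that all bundles in the fibre are generizations of the direct sum.

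Finally, $A\neq0$, $U\ne0$ and $V\ne0$ lower $h^0(E)$, $h^0(E(-1))$ and $h^1(E(1))$ respectively. So the generization is strict. ∎

## 4. Proof of Theorem B

Fix $r\ge\max(0,\chi)$. For a bundle $E$, put
$$\ell=m-r,\qquad \nu^+=mn-pq+cp,\qquad \nu^-=mn-pq+cq .$$
If $\ell\le0$, then $Z_E=1$. Assume from now on that $\ell\ge1$.

**Step 1: Two recursions for the zeta function.**

The next argument is a form of Igusa's stationary phase formula.

**Proposition 4.1.** *Both $(1-\mathbb L^{-\nu^+}T^\ell)Z_E$ and $(1-\mathbb L^{-\nu^-}T^\ell)Z_E$ are $\widehat{\mathcal M}[T]$-linear combinations of the $Z_{E'}$ with $E'<E$.*

*Proof.* Work on $X$, at the point $(P,\Pi,0,0,0)$ representing $E$. Let $N^+\cong\mathbb A^{\nu^+}$ be the subspace $V=0$ of the fibre over $(P,\Pi)$.

Let $t$ be the parameter of the arcs. The substitution $(\xi,U)\mapsto(t\xi,tU)$ is a bijection from the arcs centred on $N^+$ to the arcs centred at its origin. It multiplies the measure by $\mathbb L^{-\nu^+}$. It multiplies $A$ by $t$, so it raises the order of $I_r$ by $\ell$. Hence
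$$Z_E=\mathbb L^{-\nu^+}T^\ell\Big(Z_E+\int_{N^+\setminus0}Z_y\Big).$$
Now apply Lemma 3.1 and Proposition 3.2(3). Scaling $(\xi,V)$ instead gives the second assertion. ∎

We have $\nu^+-\nu^-=c(p-q)$. When this is nonzero, (2) shows that every pole of $Z_E$ is a pole of some $Z_{E'}$ with $E'<E$. When it is zero, the only possible new pole is $-\nu^+/\ell$. By induction, every pole of $Z_y$ is one of the numbers (1).

**Step 2: The remaining candidates are roots.**

**Proposition 4.2.** *Suppose that $r>\max(0,\chi)$ and $c(p-q)=0$. Then $-\nu^+/\ell$ is a root of the local Bernstein–Sato polynomial of $I_r$ at $E$.*

*Proof.* Replace $E^+$ and $E^-$ by the balanced bundles of the same ranks and degrees. This gives a generization of $E$ with the same $m,n,p,q,c$. The local Bernstein–Sato polynomial at a nearby point divides the one at $E$, so we may assume that $E^\pm$ are balanced.

They are then rigid, and the single fibre with coordinates $(\xi,U,V)$ is versal. Give $\xi$ weight $2$, and give $U$ and $V$ weight $1$. The weights add up to $2\nu^+$. The $\ell$-minors of $A$ have degree $2\ell$. We apply Lemma 2.2 to the map $\bigwedge^\ell A$.

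At a general point the bundle is balanced, so $A$ has rank $\min(m,n)$. The hypothesis on $r$ says that $\ell<\min(m,n)$. Consequently $\bigwedge^\ell A$ determines the kernel and the image of $A$. It then determines $A$ up to an $\ell$-th root of unity, since an automorphism of a space of dimension greater than $\ell$ that acts trivially on $\bigwedge^\ell$ is a scalar.

So a general fibre is a finite disjoint union of sets
$$F=\{(U,V):VU=\nabla A\},$$
with $A$ fixed. If $c=0$, then $F$ is a point and we are done.

Suppose that $c>0$. Then $p=q$, and $\nabla A$ has rank $\rho=\min(c,p)$. The group $\mathrm{GL}_c$ acts by $(U,V)\mapsto(hU,Vh^{-1})$, and $F$ is a single orbit, isomorphic to $\mathrm{GL}_c/\mathrm{GL}_{c-\rho}$. The action fixes $\xi$ and $A$. It multiplies the volume form by $(\det h)^{p-q}=1$. Thus the relative volume form on $F$ is invariant.

The compact orbit $\mathrm U(c)/\mathrm U(c-\rho)\subset F$ is connected and totally real of maximal dimension. On it, the relative volume form is invariant and nowhere zero. It is therefore a nonzero constant times a real volume form, and its integral is nonzero. Lemma 2.2 now applies. ∎

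Steps 1 and 2 prove Theorem B.

**Example 4.3.** The topological form of Proposition 4.1 is
$$(\nu^++\ell s)\,Z_E^{\rm top}=\int_{\mathbb P(N^+)}Z_y^{\rm top}\,d\chi .$$
Rescaling the summands of $E$ and the coordinate $z$ localizes this integral to the monomial extension classes. These are indexed by pairs $a_i>0\ge a_j$ and integers $1\le l<a_i-a_j$. Such a class replaces $(a_i,a_j)$ by $(a_i-l,a_j+l)$.

Take $W^1_{g-1}$ on a general trigonal curve. The types $(2,-1,-1)$ and $(1,1,-2)$ give $4/(s+4)$. The recursion then gives
$$Z^{\rm top}_{(2,0,-2)}=\frac{3s+16}{(s+4)^2},\qquad Z^{\rm top}_{(3,-1,-2)}=\frac{2(s^2+17s+56)}{(s+4)^2(2s+7)} .$$
So a line bundle of type $(3,-1,-2)$ produces the pole $-7/2$. On a general curve, a line bundle of degree $g-1$ with three sections would produce $-9/2$.

## 5. Proofs of Theorem C and Theorem A

Replacing $\mathcal E$ by $\mathcal E^\vee\otimes\mathcal O(-2)$ transposes the cohomology complex. So we may assume that $\chi=-\varepsilon\le0$ and $r=0$. Then $n=m+\varepsilon$, and $I=I_0$ is the ideal of maximal minors of $A$. We may also assume that $k\ge2$ and $Q\ge2$.

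Put $\kappa=\min(k-1,\varepsilon+1)$. Let $E_Q$ be the bundle whose type consists of $Q$, then $k-1-\kappa$ zeros, then $\kappa$ balanced entries with sum $-(Q+\varepsilon)$. We show that $E_Q$ supplies the eigenvalues, and that a pole with denominator $Q$ forces $E_Q$ to occur nearby.

**Step 1: Passage to square matrices.**

The blow-up of $I$ is the main component of the Tjurina transform $\{(y,B):\operatorname{im}A\subset B\}$, where $B$ runs over the $m$-dimensional subspaces of $\mathbb C^n$. In a standard chart of the Grassmannian,
$$A=\begin{pmatrix}A'\\ YA'\end{pmatrix},\qquad I=(\det A').\tag{5}$$
Write $\Pi=(\Pi'\,|\,\Pi'')$ accordingly, and take $\Pi'+\Pi''Y$ as the new $\Pi'$. The equation becomes
$$\Psi=\Pi'_0A'P_1-\Pi'_1A'P_0-VU=0,\tag{6}$$
and $Y$ and $\Pi''$ are free variables.

We also need to know what the pencil $\Pi'=\Pi|_B$ represents. Put
$$F=(E^-)^\vee\otimes\mathcal O(-2)=\bigoplus_{a_i<0}\mathcal O(|a_i|-1).$$
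Then $B^\perp\subset H^0(F)$ has dimension $\varepsilon$. The snake lemma gives:

$(*)$ *The transposed pencil $\mathcal O(-1)^q\to B^*\otimes\mathcal O$ has the same kernel and cokernel as $B^\perp\otimes\mathcal O\to F$.*

**Lemma 5.1.** *Every $Q$-th root of unity is a monodromy eigenvalue over a point of type $E_Q$.*

*Proof.* Here $m=Q$, $p=Q-1$ and $q=Q+\varepsilon-\kappa$. Recall that if a circle acts on a smooth germ and preserves a function, then the function and its restriction to the fixed locus have the same monodromy zeta function.

*Case $\varepsilon\le k-2$.* Here $q=Q-1$. Choose $\Pi$ general. Then $E^-$ is balanced, and $\Pi'$ is the rigid pencil with kernel $\mathcal O(-Q-1)$. Up to a smooth factor, (6) is the smooth model of Proposition 3.2 for the type $(Q,0,\dots,0,-Q)$.

Restrict to the fixed locus of $(U,V)\mapsto(uU,u^{-1}V)$. There $\det A'$ is the Hankel determinant $\det(\xi_{i+j})_{0\le i,j<Q}$. Restrict again to the fixed locus of $\xi_l\mapsto u^{l-Q+1}\xi_l$. This leaves $\pm\xi_{Q-1}^Q$. So (3) equals $(1-u^Q)^{-1}$.

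*Case $\varepsilon=k-1$.* Here $c=0$, $q=Q$ and $F=\bigoplus_{i=1}^\varepsilon\mathcal O(f_i)e_i$, with $\sum f_i=Q$. Let $B^\perp$ be spanned by the sections $z^{f_i}e_i-e_{i+1}$, where $e_{\varepsilon+1}=0$. The cokernel is $\mathbb C[z]/(z^Q)$. By $(*)$, $\Pi'$ is a single Jordan block.

A nearby pencil is equivalent to multiplication by $1$ and $z$ on $\mathbb C[z]/(G)$, with $G$ monic and close to $z^Q$. Equation (6) says that the columns of $A'$ are $H,zH,\dots,z^{Q-1}H$ for some $H$ of degree less than $Q$. So the blow-up is smooth at this point, and $I$ is generated by the resultant $\operatorname{Res}(G,H)$. Rotating $z$ preserves the resultant. Its restriction to the fixed locus is $H(0)^Q$, so again (3) equals $(1-u^Q)^{-1}$.

*Case $\varepsilon\ge k$.* Here $c=0$, the versal fibre is the space of $\xi$, and $I$ is generated by forms of degree $Q$. For general $\xi$, the bundle $E_\xi$ is balanced, so $H^0(E_\xi(1))=0$. Hence the connecting map $H^0(\mathcal O(Q))\to H^1(E^-(1))$ is injective.

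Suppose that $A(\xi')$ has the same image as $A(\xi)$. Write $A(\xi')=A(\xi)\varphi$, with $\varphi$ an automorphism of $H^0(\mathcal O(Q-1))$. The equation $\nabla A(\xi')=0$ and the injectivity above give $\varphi(zw)=z\varphi(w)$ for $\deg w\le Q-2$. So $\varphi$ is a scalar.

The exceptional divisor of the blow-up of the origin therefore maps generically finitely to the blow-up of $I$. Its multiplicity is $Q$, and §2.2 applies. ∎

**Step 2: Large blocks force $E_Q$ to occur.**

The *size* of a summand of the pencil $P$ or $\Pi|_B$ will mean the dimension of its part in $\mathbb C^m$ or in $B$, respectively.

**Lemma 5.2.** *If $P$ and $\Pi|_B$ each have an indecomposable summand of size at least $Q$, then $E_Q\le E$.*

*Proof.* The sizes of the indecomposable summands of $P$ are the positive $a_i$. So $m\ge a_1\ge Q$.

Take an indecomposable summand of $\Pi|_B$ of size $\beta\ge Q$. By Kronecker's classification and $(*)$, one of three things happens to the map $B^\perp\otimes\mathcal O\to F$:

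- its cokernel has a summand $\mathcal O(\beta-1)$;
- its cokernel has a torsion summand of length $\beta$;
- its kernel has a summand $\mathcal O(-\beta-1)$.

The image of this map is globally generated, of rank at most $\varepsilon$. In the first two cases take the preimage in $F$ of the summand, and in the third take the image itself. In each case we obtain a subsheaf of $F$ of rank at most $\varepsilon+1$ and degree at least $Q-1$.

Let $\kappa'=\min(\operatorname{rk}F,\varepsilon+1)\le\kappa$. The lowest $\kappa'$ entries of the type of $E$ have sum at most $-(Q+\varepsilon)$. For $\kappa'=\varepsilon+1$, this follows from the subsheaf just found. For $\kappa'=\operatorname{rk}F$, the sum is $-(m+\varepsilon)$.

The partial sums of the type are thus at least $Q$ at the indices $1$ and $k-\kappa'$. By concavity, they are at least $Q$ on all of $[1,k-\kappa]$, where those of $E_Q$ equal $Q$. The last $\kappa$ entries of $E_Q$ are balanced, so the inequality persists up to $k$. ∎

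**Step 3: Cancellation of the other poles.**

Let $\Sigma$ be the set of rational numbers whose denominator is not divisible by $Q$.

For an arc $\gamma$ centred at $y$ and not contained in $V(I)$, the module $\gamma^*R^1\pi_*\mathcal E$ has rank $\varepsilon$. Let $B(\gamma)\subset H^1(\mathcal E_y)$ be the image of its torsion. This subspace has codimension $\varepsilon$, and it is the centre of the lift of $\gamma$ to the blow-up.

Let $Z_{y,B}$ be the part of $Z_y$ coming from the arcs with $B(\gamma)=B$. Then $Z_y$ is the integral of $Z_{y,B}$ over the Grassmannian. As in Lemma 3.1, an integral $\int_WZ_{y,B}$ depends only on the family of pairs $(\mathcal E_y,B)$ over $W$.

**Proposition 5.3.** *Suppose that $E_Q\not\le E$. Then $\int_WZ_{y,B}\in R_\Sigma$ for every family of pairs $(y,B)$ with $\mathcal E_y\le E$.*

*Proof.* We use induction on $E$. The case $m=0$ is trivial, so assume that $m\ge1$ and that the claim holds for all strict generizations of $E$.

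*Reduction to (6).* Let $\mathbf A$ be the affine space of all $x=(P,\Pi',A',U,V)$. The group $\mathbf G=\mathrm{GL}_p\times\mathrm{GL}_m\times\mathrm{GL}_m\times\mathrm{GL}_q$ acts on it by changes of bases. Let $\mathbf U\subset\{\Psi=0\}$ be the set of $x$ for which some $\Pi''$ makes
$$\tilde x=\Big(P,\ (\Pi'|\Pi''),\ \begin{pmatrix}A'\\0\end{pmatrix},\ U,\ V\Big)$$
a point of $X$ with bundle $\le E$. The set $\mathbf U$ is $\mathbf G$-invariant and open in $\{\Psi=0\}$.

For $x\in\mathbf U$, put
$$J(x)=\lim_{M\to\infty}\mathbb L^{pq(M-1)}\int_{\gamma(0)=x,\ \operatorname{ord}\Psi\ge M}(\mathbb L^{-\varepsilon}T)^{\operatorname{ord}\det A'},$$
where $\gamma$ runs over the arcs of $\mathbf A$. The same formula gives $J(x)=0$ if $\Psi(x)\ne0$.

The substitution (5) has Jacobian $(\det A')^\varepsilon$, and $\Psi$ is smooth in the original coordinates. So the change of variables formula gives
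$$J(x)=Z_{\tilde x,B},$$
where $B$ is the image of $\mathbb C^m\times0$. Each coefficient of the limit is eventually constant, and one may use a different $M$ for each entry of $\Psi$. All of this holds in families, after stratifying the base.

It thus suffices to show that $\int_WJ\in R_\Sigma$ for every map $W\to\mathbf U$.

Where $(A',U,V)\ne0$, this follows from Proposition 3.2(3) and the induction hypothesis. For points $x_0=(P,\Pi',0,0,0)$, we use descending induction on the dimension of the $\mathbf G$-orbit. By Noetherian induction, we may take $W$ irreducible, with function field $K$, and shrink it freely.

*Choice of a cocharacter.* By Lemma 5.2, the sizes of the geometrically indecomposable summands of $P$ and $\Pi'$ cannot all be divisible by $Q$. Choose such a summand, of size $\beta$ with $Q\nmid\beta$. It occurs in a $K$-indecomposable summand, which is geometrically a sum of $d$ conjugate summands of size $\beta$.

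Let $\lambda$ be the cocharacter of $\mathbf G$ that scales this $K$-summand, oriented so that it multiplies $\det A'$ by the $d\beta$-th power of the parameter. It fixes $x_0$. Its weights on $\mathbf A$ lie in $\{-1,0,1\}$. Let $N^{\pm}$ now denote the subspaces of weight $\pm1$.

The element $\lambda(t)$ maps the arcs centred on $x_0+N^+$ bijectively onto the arcs centred on $x_0+N^-$. Hence
$$\int_W\int_{x_0+N^-}J=\mathbb L^{-w}\,T^{d\beta}\int_W\int_{x_0+N^+}J .\tag{7}$$
Here $w$ is the total weight of $\lambda$ on $\mathbf A$, minus its total weight on the entries of $\Psi$, plus $\varepsilon d\beta$.

*The terms of (7).* Every point of $x_0+N^\pm$ with $\Psi=0$ flows to $x_0$, so it lies in $\mathbf U$. Those with $(A',U,V)\ne0$ contribute elements of $R_\Sigma$.

The other points are extensions between the chosen summand and its complement. Non-split extensions have larger orbits than $x_0$, so they also contribute elements of $R_\Sigma$.

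The split extensions form the linear spaces of coboundaries, of dimensions $c^\pm$, say. On these, $J=J(x_0)$ by $\mathbf G$-invariance. So (7) gives
$$(1-\mathbb L^{-\nu}T^{d\beta})\int_WJ\in R_\Sigma,\qquad \nu=w-(c^+-c^-).$$

The number $c^+-c^-$ is the total weight of $\lambda$ on the tangent space to the orbit of $x_0$. So $\nu$ is the pairing of $\lambda$ with a character of the stabilizer of $x_0$ that is defined over $K$. Since $\lambda$ is the sum of the scalings of $d$ conjugate summands, $d$ divides $\nu$.

The denominator of $\nu/(d\beta)$ therefore divides $\beta$, and is not divisible by $Q$. Hence $\int_WJ\in R_\Sigma$. ∎

*Proof of Theorem C.* If $Z_y$ has a pole with denominator $Q\ge2$, then $E_Q\le\mathcal E_y$ by Proposition 5.3. So $E_Q$ occurs arbitrarily close to $y$, and Lemma 5.1 gives the eigenvalues. The case $Q=1$ was noted in §2.2. ∎

*Proof of Theorem A.* Let $\varphi:C\to\mathbb P^1$ be a general cover of degree $k$. Let $\mathcal E$ be the direct image of a Poincaré bundle on $C\times\operatorname{Pic}^d(C)$. Then $\chi=d-g+1$, and $I_r$ is the ideal of $W^r_d(C)$ with its determinantal scheme structure.

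By H. Larson's theorem [La, Theorem 1.2], the scheme of line bundles $L$ with $\varphi_*L\cong E$ is either empty, or smooth of codimension $h^1(\mathcal End\,E)$. Its tangent space at $L$ is the kernel of the Kodaira–Spencer map $H^1(\mathcal O_C)\to H^1(\mathcal End\,E)$. This map is therefore onto, and $\mathcal E$ is versal.

The locus $W^r_d(C)$ is proper in $\operatorname{Pic}^d(C)$ exactly when $r\ge\max(0,\chi)$. This inequality is strict exactly when $r\ge1$ and $g-d+r\ge2$. Theorems B and C give the local statements, and Lemma 3.1 gives the global ones. ∎

## References

- [BMS] N. Budur, M. Mustață, M. Saito, *Bernstein–Sato polynomials of arbitrary varieties*, Compos. Math. 142 (2006).
- [BSZ] N. Budur, Q. Shi, H. Zuo, *The monodromy conjecture for remarkable poles*, arXiv:2611.30999.
- [CJ] K. Cook-Powell, D. Jensen, *Components of Brill–Noether loci for curves with fixed gonality*, Michigan Math. J. 71 (2022).
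- [CZ1] Y. Chen, H. Zuo, *On the monodromy conjecture for determinantal varieties*, arXiv:2510.11425.
- [CZ2] Y. Chen, H. Zuo, *A polynomial PDE criterion for the $-n/d$ root of the Bernstein–Sato polynomial of homogeneous ideals*, arXiv:2609.03976.
- [DL] J. Denef, F. Loeser, *Motivic Igusa zeta functions*, J. Algebraic Geom. 7 (1998).
- [Dn] A. K. Doan, *Local topological zeta functions of generic symmetric and catalecticant determinantal varieties*, arXiv:2610.23689.
- [Do] R. Docampo, *Arcs on determinantal varieties*, Trans. Amer. Math. Soc. 365 (2013).
- [DY] D. Davis, R. Yang, *Multivariate V-filtrations and the strong monodromy conjecture for hyperplane arrangements*, arXiv:2605.25314.
- [E] A. Esterov, *The monodromy conjecture for high order poles, and norms of residue antiderivatives*, arXiv:2610.22111.
- [EH] D. Eisenbud, J. Harris, *3264 and All That*, Cambridge Univ. Press, 2016.
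- [KKM] T. Kailath, S.-Y. Kung, M. Morf, *Displacement ranks of matrices and linear equations*, J. Math. Anal. Appl. 68 (1979).
- [La] H. Larson, *A refined Brill–Noether theory over Hurwitz spaces*, Invent. Math. 224 (2021).
- [Li] X. Lin, *The Bernstein–Sato polynomial of the Hankel determinant*, arXiv:2609.19763.
- [Lo] F. Loeser, *Fonctions d'Igusa $p$-adiques et polynômes de Bernstein*, Amer. J. Math. 110 (1988).
- [LRWW] A. Lőrincz, C. Raicu, U. Walther, J. Weyman, *Bernstein–Sato polynomials for maximal minors and sub-maximal Pfaffians*, Adv. Math. 307 (2017).
- [VV] L. Van Proeyen, W. Veys, *The monodromy conjecture for zeta functions associated to ideals in dimension two*, Ann. Inst. Fourier 60 (2010).
- [W] L. Wu, *The strong monodromy conjecture for hyperplane arrangements*, arXiv:2605.25335.
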